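# Diffusion-Limited Spin Relaxation of Conduction Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast spin relaxation in polyvalent metals is attributed to spin hot spots, which enter the Elliott-Yafet relation through the average spin mixing $\langle b^2\rangle$. This article shows that the average no longer determines the relaxation when scattering is through small angles, and derives the laws that replace it. At a Brillouin zone boundary, $T_1$ is the sum of the Elliott time and a diffusion time. When the latter dominates, the hot-spot enhancement is $(E_F/V)^2$ instead of $E_F/V$, where $V$ is the lattice potential. At an accidental degeneracy, a hot spot absorbs two components of the spin completely. In the small-angle limit the rate then vanishes with the spin-orbit coupling $\lambda$ only as $1/\ln(E_F/\lambda)$, instead of $\lambda^2\ln(E_F/\lambda)$. Both laws are obtained, with exact coefficients, as limits of the kinetic equation for the spin density matrix.

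## I. INTRODUCTION

How long a conduction electron keeps its spin decides how far a spin signal can travel. In a nonmagnetic metal with inversion symmetry three things set this time, $T_1$: (1) how strongly the spin-orbit interaction mixes up and down spins, (2) how often the electron scatters, and (3) how quickly it reaches the parts of the Fermi surface where the mixing is large. The accepted picture, reviewed by Fabian and Das Sarma [1], contains the first two.

Elliott [2] and Yafet [3] combined these two factors into

$$1/T_1\approx 4\langle b^2\rangle/\tau ,\tag{1}$$

where $b^2$ is the minority-spin weight of a Bloch state and $\tau$ is the scattering time. In analyzing data one replaces $\tau$ by the transport time $\tau_{\rm tr}$, so that $1/T_1\sim\langle b^2\rangle\rho$, with $\rho$ the resistivity. Monod and Beuneu [4] found that polyvalent metals relax much faster than atomic values of $b^2$ suggest. Silsbee and Beuneu [5] pointed to the accidental degeneracies of aluminum. Fabian and Das Sarma [1,6,7] then showed that small regions near zone boundaries and degeneracies, the spin hot spots, dominate $\langle b^2\rangle$.

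Much has been added since. Zimmermann et al. [8] computed $\langle b^2\rangle$ and its anisotropy from first principles. Simon and coworkers [9] extended the theory to strong broadening and strong spin-orbit coupling. Park et al. [10] evaluated Yafet's golden-rule formula for silicon and diamond and found that spin and momentum relaxation need not be proportional. Baral et al. [11] noted that this formula omits coherences between the two spin states, and numerical density-matrix [12] and vertex [13] methods now retain them. Serebrennikov [14] interpreted Elliott's process as the accumulation of random Berry phases, recovering a rate proportional to $\lambda^2$. To my knowledge, none of this work gives an analytical law for hot spots that includes the third factor.

The present article derives two such laws, Eqs. (10) and (16). Their orders of magnitude compare with the hot-spot model as follows.

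| Hot spot | $\tau_{\rm tr}/T_1\sim\langle b^2\rangle$ [1,6] | $\tau_{\rm tr}/T_1$, diffusion limited |
|---|---|---|
| Zone boundary | $\lambda^2/VE_F$ | $(\lambda/V)^2$ |
| Accidental degeneracy | $(\lambda/E_F)^2\ln(E_F/\lambda)$ | $1/\ln(E_F/\lambda)$ |

Several ideas come from other subjects. Gurzhi and Kopeliovich [15] described the resistivity of pure metals by diffusion over the Fermi surface in series with umklapp processes. The addition of a reaction time and a diffusion time is due to Collins and Kimball [16], and the logarithmic efficiency of small traps in two dimensions is well known [17]. What has to be found here is the boundary condition that each kind of hot spot imposes on the spin.

## II. KINETICS OF SPIN RELAXATION

Inversion combined with time reversal makes every Bloch level a doublet. Choose the two states of each doublet as partners under this operation. An operator that commutes with it then has $2\times2$ blocks $a=a_0-i\mathbf a\cdot\boldsymbol\sigma$ with real $a_0$ and $\mathbf a$. These are quaternions, with $|a|^2=a_0^2+\mathbf a^2$ and $|aa'|=|a||a'|$. I call $\mathbf a$ the vector part and identify a vector $s$ with $-i\,s\cdot\boldsymbol\sigma$. Then $[s,a]=2s\times\mathbf a$, and $asa^\dagger/|a|^2$ is $s$ rotated about $\mathbf a$.

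Let $s(k)$ be the polarization of the doublet $k$. Let $d\mu\propto dS/v$ be the normalized measure on the Fermi surface, with averages written $\langle\cdots\rangle$. Scattering proceeds through independent channels $\nu$ with weights $w_\nu\ge0$ and quaternion amplitudes $M_\nu(k',k)$. The reverse process has amplitude $M_\nu^\dagger$. I assume zero magnetic field and a level broadening small compared with all interband gaps. The kinetic equation in the Born approximation is

$$\partial_ts=-\mathcal Ls=\sum_\nu\int d\mu'\,w_\nu\left(M_\nu^\dagger s'M_\nu-|M_\nu|^2s\right),\tag{2}$$

where $s'=s(k')$. The operator $\mathcal L$ is symmetric, with quadratic form

$$\mathcal E[s]=\langle s\cdot\mathcal Ls\rangle=\frac12\sum_\nu\iint d\mu\,d\mu'\,w_\nu\,|s'M_\nu-M_\nu s|^2 .\tag{3}$$

Polarize the metal weakly along a unit vector $n$. The initial distribution $s_0(k)$ is the projection of $n\cdot\boldsymbol\sigma$ on the doublet, and $|s_0|=1-2b^2$. The polarization left at time $t$ is $P(t)=\langle s_0\cdot e^{-\mathcal Lt}s_0\rangle$. Yafet's golden-rule rate is $\mathcal E[s_0/|s_0|]$. It assumes that all doublets stay equally polarized, even those which lose spin fastest.

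A variational principle of Kohler's type [18] removes this assumption. Completing the square gives, for $z>0$,

$$\Phi(z)\equiv zP(0)-z^2\!\int_0^\infty\! e^{-zt}P(t)\,dt=\min_s\left\{\mathcal E[s]+z\langle|s-s_0|^2\rangle\right\}.\tag{4}$$

The function $P(t)$ is nonnegative and nonincreasing, and $P(0)\to1$ in the limits taken below. By the continuity theorem for Laplace transforms [19], convergence of $\Phi$ for every $z$, in a suitable unit of time, implies convergence of $P(t)$ for every $t>0$. It is therefore enough to find matching upper and lower bounds on the minimum.

The minimum may be restricted to $|s|\le1$. Indeed, $|s'M-Ms|=|M||s'-Rs|$ with $R$ a rotation, and projection on the unit ball commutes with rotations and does not increase distances. For such $s$ two rules control all approximations.

(i) Transitions of total rate $\epsilon=\sum\iint w|M|^2$ contribute at most $2\epsilon$ to $\mathcal E$.

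(ii) Replacing $M$ by $\tilde M$ changes $\sqrt{\mathcal E}$ by at most $\left(2\sum\iint w|M-\tilde M|^2\right)^{1/2}$, by the triangle inequality.

Below, $\hbar=1$, and $c$ and $C$ denote positive constants independent of the small parameter.

## III. ZONE BOUNDARIES

Consider nearly free electrons in a lattice potential with finitely many smooth, bounded form factors. Each reciprocal lattice vector with $0<x_G\equiv G/2k_F<1$ defines a circle $\mathcal C_G$ on the Fermi sphere, given by $|p|=|p-G|=k_F$. On this circle the matrix element from $p$ to $p-G$ is

$$V_G-i\lambda_G\,\hat\varphi\cdot\boldsymbol\sigma=\pm\Delta_G\,e^{-i\alpha_G\hat\varphi\cdot\boldsymbol\sigma},\qquad \tan\alpha_G=\lambda_G/V_G .\tag{5}$$

Here $\hat\varphi$ is the unit vector along $G\times p$, and I assume $\Delta_G>0$. A Bragg reflection thus turns the spin through $2\alpha_G$ about $\hat\varphi$. Call this rotation $R_G$.

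An electron that moves in small steps stays near a circle for a long time and is reflected back and forth many times. Equation (1) counts these reflections as independent. But each nearly undoes the rotation caused by the previous one, and spin is lost only when the electron diffuses to a different place.

To make this quantitative, let the electrons scatter from a homogeneous, spin-independent random potential with power spectrum $w(Q)\propto w_0(Q/q)$. The function $w_0$ is positive, decays exponentially, and obeys $|w_0'|\le Cw_0$. On the free-electron sphere,

$$\frac1\tau=\int\frac{d\Omega}{4\pi}\,w,\qquad \frac1{\tau_{\rm tr}}=\int\frac{d\Omega}{4\pi}\,w\,(1-\cos\vartheta).$$

The circles may cross. I exclude only a discrete set of Fermi radii, by requiring that $G\neq2k_F$ and that, whenever three or more of the points $p-G$ lie on the sphere, they lie in a plane missing its center.

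*Let the lattice potential and $q$ tend to zero with $\alpha_G$ and $\gamma_G=\Delta_G\tau_{\rm tr}/E_F\tau$ fixed. On the time scale $\tau_{\rm tr}$, $P(t)$ tends to the relaxation function of a vector field $S$ on the unit sphere, initially equal to $n$, whose quadratic form is*

$$\mathcal E_*[S]=\frac{\langle|\nabla S|^2\rangle}{2\tau_{\rm tr}}+\sum_{\text{pairs }\pm G}g_G\oint_{\mathcal C_G}\frac{d\varphi}{2\pi}\,|S(p-G)-R_GS(p)|^2,\qquad g_G=\frac{\pi\Delta_G}{8x_GE_F\tau}.\tag{6}$$

For the derivation set $k_F=E_F=1$ and let $\delta$ be the scale of the lattice potential. Then $q\sim\delta^{1/2}$ and $1/\tau_{\rm tr}\sim\delta/\tau$. Take $z\sim1/\tau_{\rm tr}$, so that rates $o(\delta/\tau)$ are negligible. The channels are labeled by the momentum transfer $Q$. In terms of plane-wave amplitudes $a(p)$ of the Bloch states, $M_Q=\sum_pa'(p+Q)^\dagger a(p)$.

The condition on $k_F$ makes all crossings transversal. It also ensures that the plane waves mixed at a circle or at a crossing share a nonzero velocity component. Each band is then locally a graph of bounded slope, and a ball of radius $r$ holds a measure $O(r^2)$ of states. In particular, any one plane wave scatters at a rate $O(1/\tau)$.

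The first step is to simplify the states. Let $y$ be the signed distance to the nearest Bragg plane, and put $y_0=\delta^{7/8}$. States within $Cy_0$ of a crossing have total scattering rate $O(y_0^2/\tau)$, so rule (i) removes them, whatever their wave functions. Call the remaining states *cold* if $|y|>y_0$ and *hot* otherwise. Replace a cold state by one plane wave. Replace a hot state by the solution of the two-wave problem with coupling (5),

$$a(p)=\sqrt{Z_1},\qquad a(p-G)=\pm\sqrt{Z_2}\;e^{-i\alpha_G\hat\varphi\cdot\boldsymbol\sigma},\qquad Z_1Z_2=\frac{\Delta_G^2/4}{4x_G^2y^2+\Delta_G^2}.\tag{7}$$

Here $Z_1+Z_2=1$, and the two bands have $Z_1$ and $Z_2$ interchanged. Up to factors $1+o(1)$, the measure is $d\Omega/4\pi$ for cold states and $dy\,d\varphi/4\pi$ for each hot band.

All neglected energy denominators exceed $c\max(|y|,y_0)$. For hot states they correct the two-wave Hamiltonian by $O(\delta^2/y_0)$, against a gap of at least $c\delta$. The errors in the amplitudes of any state therefore sum to at most $C\delta/\max(|y|,y_0)$. The integral in rule (ii) is then $O(\delta^2/y_0\tau)=O(\delta^{9/8}/\tau)$, which is negligible. So are the transitions between two hot states, whose total rate is $O(y_0^2/q\tau)=O(\delta^{5/4}/\tau)$. Finally, moving a momentum by $O(y_0)$ changes $w$ by a factor $1+O(y_0/q)\to1$, so the two waves of a hot state may be placed on the circles.

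The second step eliminates the hot states. They now couple only to cold states, whose polarization I denote by $S$. Their weight in the last term of Eq. (4) vanishes in the limit. A hot state of polarization $s$ contributes to $\mathcal E$

$$Z_1\int_{\rm cold}\!d\mu'\,w(p'-p)\,|S'-s|^2+Z_2\int_{\rm cold}\!d\mu'\,w(p'-p+G)\,|S'-R_Gs|^2 .$$

Let $\bar S(p)$ be the mean of $S'$ over cold states with weight $w(p'-p)$, and let $U(p)=\int_{\rm cold}d\mu'\,w\,|S'-\bar S(p)|^2$. The total weight is $[1+o(1)]/\tau$. Minimization over $s$ gives, up to a factor $1+o(1)$,

$$\frac{Z_1Z_2}{\tau}\,|\bar S(p-G)-R_G\bar S(p)|^2+Z_1U(p)+Z_2U(p-G).$$

Summing the first term over the two bands and integrating over $y$ yields the coefficient $g_G$, because $y_0\gg\delta$. In the other terms the sum over bands replaces $Z_1$ and $Z_2$ by one.

Now extend $S$ into the strips $|y|<y_0$ of the free sphere by the value of $\bar S$ on the circle, and by zero near the crossings. The $U$ terms become the strip-to-cold part of the free-electron form $\mathcal E_0[S]=\frac12\iint w|S-S'|^2$. The missing parts of $\mathcal E_0$ are negligible by rule (i). Hence

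$$\min_{\rm hot}\mathcal E=[1+o(1)]\Big\{\mathcal E_0[S]+\sum g_G\oint\frac{d\varphi}{2\pi}\,|\bar S(p-G)-R_G\bar S(p)|^2\Big\}+o(1/\tau_{\rm tr}).\tag{8}$$

The third step is the limit $q\to0$, taken by an argument of the kind used in Ref. [20]. For the upper bound, use on the cold states a fixed smooth field with $|S|\le1$. Then $\bar S\to S$ uniformly, the $U$ terms total $O(y_0/\tau_{\rm tr})$, and Taylor expansion turns Eq. (8) into Eq. (6). Such fields approximate the minimizer of the limiting problem.

For the lower bound, take the true minimizers. Comparison with $s=0$ shows that $\tau_{\rm tr}\mathcal E_0[S]\le C$. Define the local average $\mathcal AS(p)=\tau\int w(p'-p)S'\,d\Omega'/4\pi$. Since $|\nabla w|\le Cw/q$ and $\int\nabla w\,d\Omega'=0$, the Schwarz inequality gives

$$\langle|\nabla\mathcal AS|^2\rangle\le C\tau q^{-2}\mathcal E_0[S]\le C,\qquad \langle|S-\mathcal AS|^2\rangle\le2\tau\mathcal E_0[S]\to0 .$$

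By compactness of the Sobolev embedding and trace, a subsequence of $\mathcal AS$ converges in mean square to some $S_*$, both on the sphere and on the circles. On the circles $\bar S=\mathcal AS+O(y_0/q)$, so the boundary terms converge. The form $\tau_{\rm tr}\mathcal E_0$ is diagonal in spherical harmonics, with nonnegative eigenvalues that tend to $l(l+1)/2$. Fatou's lemma then gives $\liminf\tau_{\rm tr}\mathcal E_0[S]\ge\frac12\langle|\nabla S_*|^2\rangle$. The two bounds agree, which establishes Eq. (6).

Usually $\lambda_G\ll V_G$. At $\alpha_G=0$ the only zero modes of $\mathcal E_*$ are the three constants, and all other rates are at least $1/\tau_{\rm tr}$. Second-order perturbation theory, with $S=n+f$, gives the three slow rates as the principal values of

$$\frac1{T_1(n)}=\min_f\Big\{\frac{\langle|\nabla f|^2\rangle}{2\tau_{\rm tr}}+\sum g_G\oint\frac{d\varphi}{2\pi}\,|f(p-G)-f(p)-2\alpha_G\,\hat\varphi\times n|^2\Big\}.\tag{9}$$

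For the state (7), $s_0=Z_1n+Z_2R_G^{-1}n$, and so $b^2=\alpha_G^2Z_1Z_2|\hat\varphi\times n|^2$ to this order. The trial function $f=0$ therefore gives exactly $4\langle b^2\rangle/\tau$. Equation (1) is a variational upper bound.

The example discussed in Ref. [1], a single zone boundary $\pm G$, can be solved in closed form. Take the polar axis along $G$ and use the conformal coordinate $\eta=\operatorname{artanh}\cos\vartheta$. The circles lie at $\pm\eta_0$, where $\tanh\eta_0=x$. The Cartesian components of $\hat\varphi\times n$ are first harmonics in $\varphi$. By symmetry the minimizer is $f=-\alpha F(\eta)\,\hat\varphi\times n$ with $F$ odd.

Away from the circles $F''=F$. Thus $F=F_0\sinh\eta/\sinh\eta_0$ between them, and $F=F_0e^{\eta_0-\eta}$ for $\eta>\eta_0$. This gives $\int(F'^2+F^2)\,d\eta=2F_0^2(1+x)/x$. The azimuthal mean of $|\hat\varphi\times n|^2$ is $(1+n_G^2)/2$, where $n_G$ is the component of $n$ along $G$. Equation (9) becomes

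$$\frac1{T_1}=2\alpha^2(1+n_G^2)\min_{F_0}\left[\frac{1+x}{8x\,\tau_{\rm tr}}F_0^2+g\,(1-F_0)^2\right],$$

and with $V=|V_G|$ the result is

$$\boxed{\;T_1=\frac{4x}{1+n_G^2}\left(\frac V\lambda\right)^2\left[\frac{E_F}{\pi V}\,\tau+\frac{\tau_{\rm tr}}{1+x}\right].\;}\tag{10}$$

The first term equals $\tau/4\langle b^2\rangle$ and is the hot-spot result of Refs. [1,6]. The second is new, and it does not contain the area of the hot spots. When it dominates, $1/T_1\sim(\lambda/V)^2/\tau_{\rm tr}$. This exceeds the monovalent estimate $(\lambda/E_F)^2/\tau_{\rm tr}$ by $(E_F/V)^2$, the square of the accepted enhancement. Neither reading of Eq. (1) is then correct. With $\tau$ it is too large by the factor $1+\pi\gamma/(1+x)$, and with $\tau_{\rm tr}$ it is too small by a factor of order $E_F/V$. The required anisotropy is modest: for $E_F/V=10$ and $x=0.8$, the two terms of Eq. (10) are equal at $\tau_{\rm tr}/\tau\approx6$.

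The same behavior holds, up to a logarithm, for any lattice. Suppose all $|\alpha_G|\sim\alpha$ and all $\gamma_G\sim\gamma\gg1$. Keeping only one pair $\pm G$ in Eq. (9) gives a lower bound on the rate. For an upper bound set $f=-\alpha_G\hat\varphi\times n$ on each circle, except within $1/\gamma$ of the crossings. The boundary terms then vanish outside these neighborhoods and total $O(\alpha^2/\tau_{\rm tr})$. Interpolation in the angle around each crossing extends $f$ with $|\nabla f|\le C\alpha/\max(r,1/\gamma)$, where $r$ is the distance to the crossing. Therefore

$$c\,\alpha^2\le\tau_{\rm tr}/T_1\le C\alpha^2\ln\gamma ,\tag{11}$$

and the logarithm is absent if the circles do not cross.

## IV. ACCIDENTAL DEGENERACIES

A line of accidental degeneracy meets the Fermi surface at isolated contact points; aluminum has 24 [6]. Spins are fully mixed only in a core of radius $\lambda/v$ around each point, and Ref. [6] found these cores too small to matter for $\langle b^2\rangle$. A diffusing particle, however, finds a small target in two dimensions at a rate that depends only logarithmically on its size. The cores therefore take over once the scattering steps are smaller than they are.

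The band structure may now be general. Let $H(k,\lambda)$ be a finite Hermitian matrix of quaternions, smooth in both arguments and real at $\lambda=0$. Let $u(k)$ be its normalized eigenvector. For small momentum transfer write

$$M_\nu=u(k+Q)^\dagger\left[B_\nu+QB'_\nu+\dots\right]u(k).$$

The matrices $B_\nu$ and $B'_\nu$ depend smoothly on $k$, $\hat Q$, and $\lambda$. They are real at $\lambda=0$, and $B_\nu$ is Hermitian. For a smooth scalar potential $B=1$. For acoustic phonons $B$ is the deformation-potential matrix, including the modulation of the spin-orbit interaction [3]. To lowest order in $Q$, Eq. (3) becomes

$$\mathcal E[s]=\int d\mu\sum_\nu\oint d\hat Q\;W_\nu\,\big|\Lambda_\nu\,\partial s+[s,\xi_\nu]\big|^2,\tag{12}$$

$$\Lambda_\nu=u^\dagger B_\nu u,\qquad \xi_\nu=\text{vector part of }\left[(\partial u^\dagger)B_\nu u+u^\dagger B'_\nu u\right].$$

Here $\hat Q$ runs over unit tangent vectors, $\partial=\hat Q\cdot\nabla$, and $\Lambda_\nu$ is real. The weight is $W_\nu\propto v^{-1}\int w_\nu Q^3dQ$. I assume that it is continuous in $\hat Q$ and that the diffusion tensor $D=\sum\oint W\Lambda^2\hat Q\hat Q$ is uniformly positive on the tangent planes. Thermal phonons fit this form in the standard low-temperature approximation, in which energy relaxes faster than direction [15]. They have $w_\nu\propto Q^2N(N+1)/T$, with $N$ the Bose function, so that $W_\nu\propto T^5$.

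Equation (12) does not connect different sheets of the Fermi surface, so consider one connected sheet of one band, with $d\mu$ normalized on it. At $\lambda=0$ let it be smooth, with nonzero velocity, except at finitely many points $k_j$ where the band touches one other band. Near $k_j$ the two doublets have a smooth basis, real at $\lambda=0$, in which

$$H-E_F=\begin{pmatrix}e+d_1&d_2+\lambda m\\ d_2-\lambda m&e-d_1\end{pmatrix}.\tag{13}$$

The functions $e,d_1,d_2$ are real and $m$ is a vector. I assume the generic case: $(e,d_1,d_2)$ are local coordinates, and $m_j\equiv m(k_j,0)\ne0$. The vector $\lambda m_j$ is the spin-orbit matrix element between the two touching orbital states.

Measure energies in units of $E_F$ and write $d_1+id_2=re^{i\theta}$. The sheet is $e=\mp(r^2+\lambda^2|m|^2)^{1/2}$. It is a graph of bounded slope over the $d$ plane, with velocity bounded away from zero. At $\lambda=0$ it is a cone, and $\xi=0$. In the coordinates $\eta=\ln r$ and $\theta$, Eq. (12) near the apex takes the form

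$$\int d\eta\,d\theta\;\Sigma^{ab}(\theta)\,\partial_as\cdot\partial_bs ,\tag{14}$$

with a positive matrix $\Sigma$. Define the conductance of the cone by

$$\kappa_j=\min_{\chi\ \rm periodic}\oint d\theta\left(\Sigma^{\eta\eta}+2\Sigma^{\eta\theta}\chi'+\Sigma^{\theta\theta}\chi'^2\right).\tag{15}$$

For isotropic diffusion this is $\kappa_j=\oint(D/v)\,d\phi\big/\!\int dS/v$, where $\phi$ is the polar angle on the unrolled cone. It is a property of the metal without spin-orbit coupling, of order $D/k_F^2\sim1/\tau_{\rm tr}$.

*For the diffusion problem (12), as $\lambda\to0$ at fixed $t/\ln(E_F/\lambda)$, the polarization is $P(t)=n\cdot e^{-\Gamma t}n+o(1)$, with the relaxation tensor*

$$\boxed{\;\Gamma=\frac1{\ln(E_F/\lambda)}\sum_j\kappa_j\left(1-\hat m_j\hat m_j^{T}\right).\;}\tag{16}$$

To derive this, put $L=\ln(1/\lambda)$, $r_1=\lambda L$, and $r_2=1/L$. Take $z=\zeta/L$ with $\zeta$ fixed. It suffices to treat the upper band of Eq. (13), since the lower one follows by reversing $d$ and $m$. Its eigenvector is

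$$u=\begin{pmatrix}\cos\frac\theta2\\ \sin\frac\theta2\end{pmatrix}\cos\frac\beta2-\begin{pmatrix}-\sin\frac\theta2\\ \cos\frac\theta2\end{pmatrix}\hat m\,\sin\frac\beta2,\qquad\tan\beta=\frac{\lambda|m|}{r}.\tag{17}$$

Away from the contact points continue $u$ as a real eigenvector plus $O(\lambda)$; its sign does not affect $s$. For $r>\lambda$ the vector part of $u$ is $O(\lambda/r)$, and each derivative costs $1/r$. Hence $\xi=O(\lambda/r^2)$, and $s_0\to n$ in mean square.

The choice (17) is singular at $r=0$. Multiplying out gives

$$u\,e^{-\hat m\theta/2}=\frac1{\sqrt2}\begin{pmatrix}1\\-\hat m\end{pmatrix}\cos\frac{\beta'}2+\frac1{\sqrt2}\begin{pmatrix}1\\ \hat m\end{pmatrix}e^{-\hat m\theta}\sin\frac{\beta'}2,\qquad\beta'=\frac\pi2-\beta .\tag{18}$$

The right side is smooth, with gradient $O(1/(r+\lambda))$. The basis that is regular in the core thus differs from the outer one by a full turn of the spin about $\hat m$. This vortex is what makes the core absorb spin.

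In the core $r<r_1$ one has $\hat m=\hat m_j+O(r_1)$ and $\nabla\hat m=O(1)$. Rotate the spin frame so that $\hat m=\hat m_j$ there, returning to the old frame by $r=2r_1$. This adds only $O(1)$ to $\xi$. Since $B$ is real up to $O(\lambda)$, Eqs. (17) and (18) show that in the core the part of $\xi$ perpendicular to $\hat m_j$ is $O(1)$. The parallel part obeys

$$\xi_\parallel=-\tfrac12\Lambda\,\partial\theta+O(1/\lambda)\quad(r<\lambda),\qquad \xi_\parallel=O(\lambda/r^2)\quad(r>\lambda).\tag{19}$$

Discard the perpendicular part inside the cores and all of $\xi$ outside them. The discarded terms have square integral $O(L^{-2})$. As in rule (ii), $\sqrt{\mathcal E}$ changes by $O(1/L)$, which is negligible on the scale $L^{-1/2}$. What remains is ordinary diffusion of $s$, except that the components transverse to $\hat m_j$ feel $\xi_\parallel$ in the cores. In the annulus $r_1<r<r_2$ the form equals (14) up to a factor $1+o(1)$, and $\ln(r_2/r_1)=L-2\ln L$.

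For the upper bound, let $h=\eta+\chi(\theta)$, with $\chi$ the minimizer in Eq. (15). Take $s$ equal to a constant $n'$, with $|n'|\le1$, for $r>r_2$. In the $j$th disc keep its component along $\hat m_j$ unchanged, and let the transverse part fall to zero within the annulus, linearly in $h$. In the core $s$ is then parallel to $\hat m_j$, so it is regular and costs nothing. With $K=\sum_j\kappa_j(1-\hat m_j\hat m_j^T)$ this gives

$$\limsup L\Phi\le\min_{n'}\left[n'\cdot Kn'+\zeta|n'-n|^2\right]=n\cdot\frac{\zeta K}{\zeta+K}\,n .\tag{20}$$

For the lower bound, take the true minimizers, which have $\mathcal E=O(1/L)$. I will show that their transverse part $\psi$ approaches a constant at $r_2$ and zero at $r_1$. Both statements use the Schwarz inequality along radii,

$$\oint|F(r',\theta)-F(r,\theta)|^2d\theta\le\ln\frac{r'}r\int_{r<|d|<r'}|\nabla F|^2\,d^2d .\tag{21}$$

Outside the cores $\int|\nabla s|^2=O(1/L)$. Fix a small $r_0$. By the Poincaré and trace inequalities, a subsequence of $s$ tends in mean square to a constant $n'$ on the connected region $r>r_0$ and on its boundary. Equation (21) carries this inward to every circle with $r\ge r_2$, with squared error $O(\ln L/L)$. So $s\to n'$ in mean square on the sheet, and $\psi\to n'_\perp$ on the circle $r=r_2$.

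In a core, treat $\psi$ as a complex number, so that $[s,\xi]$ becomes $-2i\xi_\parallel\psi$. Completing the square gives

$$\sum\oint W\,|\Lambda\,\partial\psi-2i\xi_\parallel\psi|^2\ge c\,|(\nabla+iA)\psi|^2,\qquad A=-2D^{-1}\sum\oint W\Lambda\,\xi_\parallel\hat Q .$$

By Eq. (19), the circulation of $A$ around a circle is $2\pi+O(r/\lambda)$ for small $r/\lambda$ and $O(\lambda/r)$ for large $r/\lambda$. In the variables $d/\lambda$, the eigenvector, its gradient, and the tangent planes have continuous limits away from the origin. The circulation therefore converges locally uniformly to a continuous function of $r/\lambda$. It follows that it lies between $\pi/2$ and $3\pi/2$ in some fixed range $c_1<r/\lambda<c_2$.

On a circle with such a circulation, all eigenvalues of $-i\partial_\theta+A_\theta$ have modulus at least $1/4$. This is the observation behind the magnetic Hardy inequality of Laptev and Weidl [21]. Thus

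$$\oint|(\partial_\theta+iA_\theta)\psi|^2d\theta\ge\frac1{16}\oint|\psi|^2d\theta .\tag{22}$$

Integration over this range of $r$ shows that $\oint|\psi|^2d\theta=O(1/L)$ on at least one such circle. Now apply Eq. (21) to $|\psi|$, using $|\nabla|\psi||\le|(\nabla+iA)\psi|$. It gives $\oint|\psi|^2d\theta=O(\ln L/L)$ at $r=r_1$.

It remains to bound the cost of the annulus. The current $J^a=\Sigma^{ab}\partial_bh$ depends only on $\theta$. The minimum condition in Eq. (15) makes $J^\theta$ constant and gives $\oint J^\eta d\theta=\kappa_j$. Consequently

$$\int d\eta\,d\theta\,J^a\partial_a\psi=\oint d\theta\,J^\eta\left[\psi(r_2,\theta)-\psi(r_1,\theta)\right]\to\kappa_jn'_\perp .$$

By the Schwarz inequality, the squared modulus of the left side is at most $\kappa_j\ln(r_2/r_1)$ times the form (14) on the annulus. Each annulus therefore contributes at least $[\kappa_j|n'_\perp|^2-o(1)]/L$ to $\mathcal E$, and $\liminf L\Phi$ is no smaller than the right side of Eq. (20). That expression is the transform (4) of $n\cdot e^{-Kt}n$, which establishes Eq. (16).

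For a sheet with cubic symmetry the law reduces to

$$\frac1{T_1}=\frac{2\sum_j\kappa_j}{3\ln(E_F/\lambda)} .\tag{23}$$

Since $\langle b^2\rangle\sim\lambda^2L$ [6], the estimate $\langle b^2\rangle/\tau_{\rm tr}$ is too small by a factor of order $(E_F/\lambda L)^2$. Evaluating the golden rule with exact matrix elements does not give the right answer either. Unless $n$ is along $\hat m_j$, its trial function $s_0/|s_0|$ has a transverse part of order one at $r\sim\lambda$. By Eq. (22) its rate stays bounded away from zero as $\lambda\to0$, and so is too large by at least a factor of order $L$.

A sheet without contact points has $\xi=O(\lambda)$ everywhere, and a constant trial function gives a rate $O(\lambda^2)$. In the small-angle limit, then, the presence of contact points decides whether the quadratic scaling holds. For phonons $\kappa_j\propto T^5$. Yafet's power of temperature survives, but its coefficient is nearly independent of the spin-orbit coupling.

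## V. CONCLUSION

Under small-angle scattering, spin hot spots act as boundary conditions for spin diffusion over the Fermi surface. A zone boundary joins two circles through a spin rotation. This leads to Eq. (10), which contains the earlier hot-spot result as one of its two terms. A contact point absorbs the spin components perpendicular to its spin-orbit vector, which leads to Eq. (16). In both cases the relaxation is parametrically faster than $\langle b^2\rangle\rho$ suggests. For tailoring $T_1$, this means that making a contact hot spot smaller gains only a logarithm; the degeneracy line has to be moved off the Fermi surface.

The two laws are asymptotic, and they apply in different ranges. Equation (10) was derived for elastic scattering with $q\gg V/v_F$. It predicts that $\tau_{\rm tr}/T_1$ rises and then saturates as $\tau_{\rm tr}/\tau$ grows, which could be tested by measuring $T_1$ together with the transport and quantum lifetimes. Equation (16) requires $q\ll\lambda/v_F$ and $1/\tau\ll\lambda$. For phonons in aluminum, with $\lambda\approx3$ meV [6], the first condition means temperatures below roughly 0.1 K, where impurities dominate in real samples. Heavier metals and nodal-line semimetals with smooth disorder are better candidates. The range of $q$ between the two regimes, the effect of a magnetic field, and the values of $\kappa_j$ in specific materials have not been treated here.

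## REFERENCES

[1] J. Fabian and S. Das Sarma, J. Vac. Sci. Technol. B **17**, 1708 (1999); arXiv:cond-mat/9901170.

[2] R. J. Elliott, Phys. Rev. **96**, 266 (1954).

[3] Y. Yafet, in *Solid State Physics*, Vol. 14, edited by F. Seitz and D. Turnbull (Academic, New York, 1963).

[4] P. Monod and F. Beuneu, Phys. Rev. B **19**, 911 (1979).

[5] R. H. Silsbee and F. Beuneu, Phys. Rev. B **27**, 2682 (1983).

[6] J. Fabian and S. Das Sarma, Phys. Rev. Lett. **81**, 5624 (1998).

[7] J. Fabian and S. Das Sarma, Phys. Rev. Lett. **83**, 1211 (1999).

[8] B. Zimmermann et al., Phys. Rev. Lett. **109**, 236603 (2012); arXiv:1601.06605.

[9] P. Boross, B. Dóra, A. Kiss, and F. Simon, arXiv:1211.0826; A. Kiss, L. Szolnoki, and F. Simon, arXiv:1512.03204.

[10] J. Park, J.-J. Zhou, and M. Bernardi, arXiv:1906.01109.

[11] A. Baral et al., arXiv:1505.01432.

[12] J. Xu et al., arXiv:1910.14198; J. Xu and Y. Ping, arXiv:2307.16311.

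[13] J. Park, Y. Luo, J.-J. Zhou, and M. Bernardi, arXiv:2208.09575.

[14] Yu. A. Serebrennikov, arXiv:quant-ph/0409030.

[15] R. N. Gurzhi and A. I. Kopeliovich, Sov. Phys. Usp. **24**, 17 (1981).

[16] F. C. Collins and G. E. Kimball, J. Colloid Sci. **4**, 425 (1949).

[17] M. J. Ward and J. B. Keller, SIAM J. Appl. Math. **53**, 770 (1993).

[18] M. Kohler, Z. Phys. **124**, 772 (1948).

[19] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, New York, 1971), Chap. XIII.

[20] J. Bourgain, H. Brezis, and P. Mironescu, in *Optimal Control and Partial Differential Equations* (IOS, Amsterdam, 2001), p. 439.

[21] A. Laptev and T. Weidl, Oper. Theory Adv. Appl. **108**, 299 (1999).
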